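\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[parfill]{parskip}

\numberwithin{equation}{section}
\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{lemm}[de]{Lemma}
\newtheorem{re}[de]{Remark}
\newtheorem{theol}{Theorem}
\renewcommand{\thetheol}{\Alph{theol}}

\newcommand{\vungoc}{V\~u Ng\d{o}c}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mbS}{\mathbb{S}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}

\title{\textbf{A short computation of the Taylor series invariant of coupled spin-oscillators}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Alonso, Dullin \& Hohloch determined the Taylor series invariant of the coupled spin-oscillator up to order five and found a parity property that holds to all orders. Their proof expands elliptic integrals of the third kind in a singular limit and composes the result with the Birkhoff normal form.\\

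\noindent We give a proof that needs neither step and can be checked by hand. All reduced systems near the focus-focus point are rescalings of a single cubic oscillator. This leads to an ordinary differential equation without parameters, and the smoothness of the invariant singles out its solution. Two steps of a recursion give the coefficients, and uniqueness gives the parity.
\end{abstract}

\section{Introduction}

Near a fibre with one focus-focus point, the foliation of an integrable system with two degrees of freedom is classified by a formal power series in two variables. This series was introduced by \vungoc\ \cite{Vu} and is one of the five invariants in the classification of semitoric systems by Pelayo \& \vungoc\ \cite{PV1}. Its definition is brief, but its explicit computation tends to be long.

The usual method goes back to the work of Dullin \cite{Du} on the spherical pendulum. One writes the action in terms of Legendre's elliptic integrals, expands it at the critical value, inverts the coefficient of the logarithm to get the Birkhoff normal form, and substitutes one series into the other. Alonso \& Dullin \& Hohloch \cite{ADH1} carried this out for the coupled spin-oscillator, whose linear terms had been found by Pelayo \& \vungoc\ \cite{PV2} and Babelon \& Dou\c{c}ot \cite{BD}. Later examples include the coupled angular momenta \cite{ADH2} and the champagne bottle, see Christov \cite{Ch}. The survey by Alonso \& Hohloch \cite{AH} notes that computers were needed to get beyond the linear terms.

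The purpose of this paper is to prove the main theorem of \cite{ADH1} by an argument short enough to be printed with all its arithmetic.

\subsubsection*{Setting and conventions}

Fix $\lam,\mu>0$. On $M=\mbS^2\times\R^2$ we use coordinates $(x,y,z,u,v)$ with $x^2+y^2+z^2=1$ and the symplectic form $\omega=\lam\,dz\wedge d\theta+\mu\,du\wedge dv$, where $\theta=\arg(x+iy)$. Hamiltonian vector fields are defined by $\omega(\mcX_H,\cdot)=-dH$. The \emph{coupled spin-oscillator} is the system
\[
L=\mu\,\frac{u^2+v^2}{2}+\lam(z-1),\qquad H=\frac{xu+yv}{2}.
\]
The flow of $L$ rotates $(x,y)$ and $(u,v)$ simultaneously with period $2\pi$. The system is semitoric, and its only focus-focus point is $m=(0,0,1,0,0)$, see \cite{PV2}. We write $(l,h)$ for the value of $(L,H)$ and always take it close to the critical value $(0,0)$.

A smooth function is \emph{flat} if its Taylor series at the origin vanishes. We write $A\equiv B$ if $A-B$ is flat.

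\subsubsection*{Main results}

Let $j$ be the value of Eliasson's function $Q_1$ and let $S(j,l)$ be the Taylor series invariant at $m$. Both are recalled in section \ref{sec:def}.

\begin{theol}[Alonso \& Dullin \& Hohloch \cite{ADH1}]
For the coupled spin-oscillator, the series $\partial S/\partial j$ is even in $j$, and
\begin{align}
S(j,l)={}&\frac{\pi}{2}\,l+(5\log2+\log\lam)\,j+\frac{jl}{4\lam}-\frac{j(34j^2+39l^2)}{768\lam^2}+\frac{j(34j^2l+23l^3)}{1536\lam^3}\nonumber\\
&-\frac{j(10727j^4+30620j^2l^2+13505l^4)}{2621440\lam^4}+\dots\label{main}
\end{align}
\end{theol}

Theorem A is proved as Theorem \ref{thmA}. The term $\frac\pi2 l$, and no other, depends on how the logarithm in the definition of $S$ is normalised. Remark \ref{conv} gives its value in three normalisations and points out a discrepancy of $\pi$ in a literal reading of \cite{ADH1}.

We deduce Theorem A from a formula that holds to all orders.

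\begin{theol}
Let $R=16\sqrt{l^2+2\lam l+4\lam^2}$. Then
\[
\frac{\partial S}{\partial j}=\log R-\Psi\Big(\frac jR,\frac lR\Big),
\]
where the power series $\Psi$ is independent of $\lam,\mu$ and even in both variables, and
\begin{equation}
\Psi(t,k)=136t^2+116k^2+21454t^4+36744t^2k^2+13594k^4+\dots\label{Psi}
\end{equation}
\end{theol}

Theorem B is proved as Theorem \ref{thmB}. The idea is that the height $z$ moves like a cubic oscillator whose normalised energy $w$ is quadratic in $h$. As a function of $j$, this energy therefore obeys a second order differential equation. The smoothness of the invariant forces $w$ to be divisible by $j^2+l^2$, and this serves as a pair of boundary conditions at $j=\pm il$. No action integral or Birkhoff normal form of the system is computed and no series is inverted. The only results we quote are those needed to define $S$.

Several ingredients come from earlier work. Computing the derivatives of $S$ from the period and the rotation number is the approach of \cite{ADH2}. Dullin \cite{Du} identified the coefficient of the logarithm with Eliasson's function, and he expressed the invariant of the planar pendulum by Jacobi's nome. Lemma \ref{compare} is a version of these two observations. Papadopoulos \& Dullin \cite{PD} used a Picard--Fuchs equation to find the invariants of the Euler top. The cubic equation for $z$ is well known, cf.\ Babelon \& Cantini \& Dou\c{c}ot \cite{BCD}, and so is the Picard--Fuchs equation of the cubic oscillator, cf.\ Ba\c{s}ar \& Dunne \& \"Unsal \cite{BDU}. The closed orbits of Lemma \ref{zero} appear in \cite[\S6]{ADH1}. We are not aware of an earlier occurrence of the boundary value problem or of Theorem B.

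\subsubsection*{Structure of the paper}

Section 2 defines the invariant. Section 3 reduces the motion to the cubic oscillator and expands its period. Section 4 proves Theorems A and B.

\section{The definition of the Taylor series invariant}\label{sec:def}

By Eliasson's theorem (see \vungoc\ \& Wacheux \cite{VW}), there are symplectic coordinates $(x_1,y_1,x_2,y_2)$ centred at $m$ and a local diffeomorphism $\phi$ of $(\R^2,0)$ such that
\[
\phi(L,H)=(Q_1,Q_2):=(x_1y_1+x_2y_2,\;x_1y_2-x_2y_1).
\]
As usual for semitoric systems \cite{PV1,AH}, we take $\phi(l,h)=(J(l,h),l)$ with $\partial_hJ>0$. We put $j=J(l,h)$ and $\zeta=j+il$.

Start at any point of a fibre with $\zeta\neq0$. Let $\tau_1>0$ be the first time at which the flow of $J(L,H)$ comes back to the $L$-orbit of this point. Let $\tau_2\in\R/2\pi\Z$ be the time that the flow of $L$ then needs to close the path.

\begin{theo}[\vungoc\ {\cite[\S3]{Vu}}]\label{smooth}
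The functions $\tau_1+\log|\zeta|$ and $\tau_2-\arg\zeta$, with values in $\R$ and $\R/2\pi\Z$, extend smoothly to $\zeta=0$. After lifting the second one to $\R$, they are the coefficients of $dj$ and $dl$ in a closed one-form.
\end{theo}

We use the principal value of $\log(-\zeta)$, whose cut is the positive real axis. This only shifts the angle by $\pi$. Thus we set
\begin{equation}
\sigma_1:=\tau_1+\log|\zeta|,\qquad \sigma_2:=\tau_2-\arg(-\zeta),\qquad \sigma_2(0)\in[0,2\pi).\label{sigma}
\end{equation}

\begin{de}
The Taylor series invariant $S(j,l)$ is the Taylor series of the primitive of $\sigma_1\,dj+\sigma_2\,dl$ that vanishes at the origin.
\end{de}

Define $T$ and $\Theta$ like $\tau_1$ and $\tau_2$, but with the flow of $H$ in place of that of $J(L,H)$. The vector field of $J(L,H)$ is $\partial_hJ\,\mcX_H+\partial_lJ\,\mcX_L$, so
\begin{equation}
T=\tau_1\,\partial_hJ,\qquad \Theta=\tau_1\,\partial_lJ+\tau_2.\label{times}
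\end{equation}

\section{Reduced motion and period}

\subsection{The spin-oscillator as a cubic oscillator}

The flow of $H$ is given by
\begin{equation}
(\dot x,\dot y,\dot z)=\frac1{2\lam}\,(vz,\,-uz,\,uy-vx),\qquad(\dot u,\dot v)=\frac1{2\mu}\,(-y,\,x).\label{eom}
\end{equation}
For small $w>0$, the polynomial $P(s):=s^2-s^3-64w$ has roots $s_1<0<s_2<s_3$. The oscillation $\dot s^2=P(s)$ between $s_2$ and $s_3$ has period
\[
\Omega(w):=2\int_{s_2}^{s_3}\frac{ds}{\sqrt{P(s)}}.
\]
Put
\[
r:=\sqrt{3+(1+l/\lam)^2},\qquad R:=16\lam r,\qquad \xi:=h\,\sqrt{\frac{\mu}{32\lam r^3}}.
\]
This $R$ is the function in Theorem B.

\begin{lemm}\label{reduce}
There is a smooth function $w_0(l)\geq0$ with $w_0(0)=0$ such that, for $h\neq0$,
\[
T=\tfrac12R\,\Omega(w)\,\partial_h\xi,\qquad\text{where}\quad w:=\xi^2+w_0(l).
\]
\end{lemm}

\begin{proof}
By \eqref{eom} we have $(x+iy)(u-iv)=2h+2i\lam\dot z\neq0$. Hence two points of the fibre lie on the same $L$-orbit exactly when they have the same $(z,\dot z)$, and $T$ is the least period of $z$. Taking squared moduli gives
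\[
4h^2+4\lam^2\dot z^2=\frac{2\lam}{\mu}\,p(z),\qquad p(z):=(1-z^2)(1+l/\lam-z).
\]
Let $z_0(l)$ be the point where the monic cubic $p$ has its local minimum. Then $p''(z_0)=2r$, so $p(z_0-rs)=p(z_0)+r^3(s^2-s^3)$. With $z=z_0-rs$ and $w_0:=-p(z_0)/(64r^3)$ the equation becomes
\[
\dot s^2=\frac{r}{2\lam\mu}\,(s^2-s^3-64w).
\]
Thus $T=\sqrt{2\lam\mu/r}\;\Omega(w)$, and $\sqrt{2\lam\mu/r}=\frac12R\,\partial_h\xi$. Finally, all roots of $p$ are real, so $p(z_0)\le0$, with equality for $l=0$.
\end{proof}

\begin{lemm}\label{zero}
If $h=0$ and $l>0$, then $\Theta=0$.
\end{lemm}

\begin{proof}
The fibre contains the circle on which $x=v=0$ and $u=\sqrt{2(l+\lam-\lam z)/\mu}>0$. By \eqref{eom} this circle is invariant and $(y,z)$ turns with angular velocity $u/(2\lam)>0$, so it is a periodic orbit of $H$. It meets each $L$-orbit at most once, because $(u,v)$ stays on a fixed ray. The first return to an $L$-orbit is therefore a return to the starting point.
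\end{proof}

\subsection{The period of the cubic oscillator}

The next lemma is classical. We prove it to keep the paper self-contained.

\begin{lemm}\label{period}
We have $\Omega(w)=-f(w)\,\big(\log w+g(w)\big)$ with convergent power series
\[
f(w)=1+60w+13860w^2+\dots,\qquad g(w)=312w+58932w^2+\dots
\]
\end{lemm}

\begin{proof}
Let $U(w)=\oint\sqrt P\,ds$, taken along a complex loop that encloses $[s_2,s_3]$ but not $s_1$. For a suitable orientation, $U'=-32\,\Omega$ and $U''=-1024\oint P^{-3/2}ds$. Integrating the identity
\[
\frac{d}{ds}\left[(6s-2)\sqrt P+\frac{4s(s-1)+384w(3s-1)}{\sqrt P}\right]=15\sqrt P+\frac{256\,w(1-432w)}{P^{3/2}}
\]
along the loop gives $w(1-432w)U''=60\,U$. Hence
\[
\big(w(1-432w)\,\Omega'\big)'=60\,\Omega.
\]
This equation has the analytic solution $f=\sum f_nw^n$ defined by $f_0=1$ and $(n+1)^2f_{n+1}=(432n(n+1)+60)f_n$. By Abel's identity, $w(1-432w)f^2\,(\Omega/f)'$ is constant. So $\Omega/f=c_1(\log w+g)+c_2$ for some constants $c_1,c_2$, where $g(0)=0$ and
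\[
1+wg'=\frac1{(1-432w)f^2}=\frac1{1-312w-20520w^2+\dots}=1+312w+117864w^2+\dots
\]
To find the constants, let $w\to0$. Then $s_{1,2}=\mp8\sqrt w+O(w)$ and $s_3=1+O(w)$. Split the integral at $\delta=w^{1/4}$. Up to a factor $1+O(\delta)$, the half period $\Omega/2$ equals
\[
\int_{s_2}^{\delta}\frac{ds}{\sqrt{(s-s_1)(s-s_2)}}+\int_\delta^{s_3}\frac{ds}{s\sqrt{s_3-s}}=\log\frac{4\delta}{s_2-s_1}+\log\frac4\delta+o(1).
\]
Thus $\Omega=-\log w+o(1)$, which means that $c_1=-1$ and $c_2=0$.
\end{proof}

\section{Calculation of the Taylor series invariant}

Put
\[
t:=j/R,\qquad k:=l/R,\qquad N:=t^2+k^2=|\zeta|^2/R^2.
\]
Both $(\xi,l)$ and $(t,k)$ are smooth coordinates centred at the critical value. From now on a prime denotes $\partial/\partial t$ at fixed $k$, that is, at fixed $l$. We first compare the two descriptions of the period.

\begin{lemm}\label{compare}
We have $\xi'\equiv1/f(w)$ and $w\,e^{g(w)}\equiv NR^2e^{-2\sigma_1}$.
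\end{lemm}

\begin{proof}
By \eqref{times} and Lemma \ref{reduce}, $2\tau_1=\xi'\,\Omega(w)$ for $\xi\neq0$. By \eqref{sigma} and Lemma \ref{period}, this reads
\begin{equation}
\log\big(NR^2e^{-2\sigma_1}\big)=(1+b)\,\log\big(we^{g(w)}\big),\qquad b:=\xi'f(w)-1.\label{logs}
\end{equation}
Here $b$ is smooth, and so is $\sigma_1$ by Theorem \ref{smooth}.

Restrict \eqref{logs} to a ray $(\xi,l)=\eps(\xi_0,l_0)$ with $\xi_0\neq0$. On this ray, both $N$ and $w$ are $\eps^2$ times a positive smooth function of $\eps\ge0$. So $b\log\eps$ extends smoothly to $\eps=0$. By Taylor's formula, no smooth function is asymptotic to $c\,\eps^n\log\eps$ with $c\neq0$. Hence $b$ is flat on the ray. The directions of these rays form an open set, so $b\equiv0$. This is the first claim.

Moreover, $b/(1+b)$ times the left side of \eqref{logs} is $O(N^n)$ for every $n$. This product is the difference of the two logarithms, and exponentiating gives the second claim.
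\end{proof}

Since $w=\xi^2+w_0(l)$, the first claim gives
\begin{equation}
f(w)\,w'\equiv2\xi.\label{first}
\end{equation}
Differentiating once more and using the second claim, we see that the Taylor series of $w$ in $(t,k)$ solves the problem
\begin{equation}
\big(f(w)\,w'\big)'=\frac{2}{f(w)},\qquad N\text{ divides }w.\label{bvp}
\end{equation}

\begin{lemm}\label{solve}
Problem \eqref{bvp} has only one solution $w\in\R[[t,k]]$. It is even in $t$ and in $k$, and
\[
\frac wN=1-40(N+k^2)-(2744N^2-1752k^2N+2592k^4)+\dots
\]
\end{lemm}

\begin{proof}
Written out, the equation is
\[
(w+30w^2+4620w^3+\dots)''=2-120w-20520w^2+\dots
\]
Decompose $w=\sum_{n\ge2}w_n$ into homogeneous parts of degree $n$. Each of them is a multiple of $N$. The terms of degree $n-2$ in the equation express $w_n''$ through parts of lower degree. A nonzero polynomial multiple of $N$ has degree at least two in $t$, so $w_n''$ determines $w_n$. This proves uniqueness. Evenness follows, since \eqref{bvp} is invariant under $t\mapsto-t$ and under $k\mapsto-k$.

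For the coefficients we use
\[
N''=2,\qquad (N^2)''=12N-8k^2,\qquad (N^3)''=30N^2-24k^2N.
\]
Degree zero gives $w_2=N$. Degree two gives
\[
(w_4+30N^2)''=-120N=(-10N^2-40k^2N)'',
\]
so $w_4=-40N(N+k^2)$. Degree four gives
\begin{align*}
(w_6+60Nw_4+4620N^3)''&=-120w_4-20520N^2=-15720N^2+4800k^2N\\
&=(-524N^3-648k^2N^2-2592k^4N)'',
\end{align*}
so $w_6=-N(2744N^2-1752k^2N+2592k^4)$.
\end{proof}

\begin{theo}\label{thmB}
Let $w$ be the solution of \eqref{bvp} and put $\Psi:=\frac12\big(\log(w/N)+g(w)\big)$. Then $\partial S/\partial j=\log R-\Psi(j/R,l/R)$. The series $\Psi$ is independent of $\lam,\mu$, is even in both variables, and begins as in \eqref{Psi}.
\end{theo}

\begin{proof}
The formula is the second claim of Lemma \ref{compare}. Problem \eqref{bvp} contains neither $\lam$ nor $\mu$. Lemma \ref{solve} gives the evenness and, together with Lemma \ref{period},
\begin{align*}
\log(w/N)&=-40N-40k^2-3544N^2+152k^2N-3392k^4+\dots,\\
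g(w)&=312N+46452N^2-12480k^2N+\dots
\end{align*}
Hence $\Psi=136N-20k^2+21454N^2-6164k^2N-1696k^4+\dots$, which is \eqref{Psi}.
\end{proof}

\begin{theo}\label{thmA}
The series $S(j,l)-\frac\pi2l$ is odd in $j$, and $S$ has the expansion \eqref{main}.
\end{theo}

\begin{proof}
Since $R$ depends only on $l$, Theorem \ref{thmB} shows that $\partial S/\partial j$ is even in $j$.

Next we find $S(0,l)$. By \eqref{first} and Lemma \ref{solve}, the Taylor series of $\xi$ is odd in $t$. As $\xi'(0)=1$, it is $t$ times an invertible series, so $J(l,0)$ is flat. Let $h=0$ and $l\downarrow0$. Then $\tau_1=O(|\log l|)$, and \eqref{times} and Lemma \ref{zero} give, for every $n$ and modulo $2\pi$,
\[
\tau_2=-\tau_1\,\partial_lJ=O(l^n),\qquad \arg(-\zeta)=-\frac\pi2+O(l^n).
\]
Therefore $\sigma_2(0,l)\equiv\frac\pi2$ and $S(0,l)=\frac\pi2l$. This proves the first statement.

Finally put $X=l/(2\lam)$, $Y=j/(2\lam)$ and $D=1+X+X^2$. Then $R=32\lam\sqrt D$, $t^2=Y^2/(256D)$ and $k^2=X^2/(256D)$, so Theorem \ref{thmB} becomes
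\[
\frac{\partial S}{\partial j}=\log(32\lam)+\frac{\log D}2-\frac{34Y^2+29X^2}{64D}-\frac{10727Y^4+18372Y^2X^2+6797X^4}{32768D^2}+\dots
\]
From $D=(1-X^3)/(1-X)$ we get
\[
\frac{\log D}{2}=\frac X2+\frac{X^2}4-\frac{X^3}3+\frac{X^4}8+O(X^5),\qquad \frac1D=1-X+O(X^3).
\]
Up to terms of degree five or more, it follows that
\begin{align*}
\frac{\partial S}{\partial j}={}&\log(32\lam)+\frac l{4\lam}-\frac{34j^2+13l^2}{256\lam^2}+\frac{102j^2l+23l^3}{1536\lam^3}\\
&-\frac{10727j^4+18372j^2l^2+2701l^4}{524288\lam^4}.
\end{align*}
Integrating in $j$ with $S(0,l)=\frac\pi2l$ gives \eqref{main}.
\end{proof}

\begin{re}\label{conv}
Conventions for the invariant vary, cf.\ Le Floch \& \vungoc\ \cite{LFV}. What we proved about the term linear in $l$ is that $\tau_2\to0$ modulo $2\pi$ for $h=0$ and $l\downarrow0$. In \cite{ADH1} the logarithm is required to have its cut on the positive real axis. If this means the principal value of $\log(-\zeta)$, as in \eqref{sigma}, the coefficient of $l$ is $\frac\pi2$, as stated there. If it means, more literally, a branch of $\log\zeta$, then the coefficient is $\frac{3\pi}2$ and the stated value has to be corrected by $\pi$. In the convention of \cite{AH}, where $\sigma_2=\tau_2+\arg(l+ij)$, it is $0$. All other coefficients are the same in the three cases.
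\end{re}

\end{document}
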